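\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zmod}[1]{\Z/{#1}\Z}
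\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\qa}{\quad\text{and}\quad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Hecke operators on component groups at arbitrary level]{The Hecke action on the component groups of modular Jacobians of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be any prime, let $N$ be prime to $q$, and let $r\geq 1$. We determine the component group of $J_0(Nq^r)$ at $q$, together with the action of every Hecke operator and of Frobenius. Kim and Yoo computed the Hecke action when $q\geq 5$ and $r=1$. In particular, we show that the component groups of $J_0(M)$ are Eisenstein for every level $M$ and at every prime, including $2$ and $3$. The main step is a result on the wild quotient singularities of the modular curve at its supersingular points, which we prove without computing their resolutions.
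\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Fix a prime $q$, a positive integer $N$ not divisible by $q$, and an integer $r\geq 1$. We write $\Phi_q(Nq^r)$ for the group of geometric components of the fiber at $q$ of the N\'eron model of $J_0(Nq^r)$. The Hecke operators $T_p$ act on this finite group.\footnote{We normalize $T_p$ as in \cite{KY18}; the definition is recalled in Section \ref{sec:Tp}.} It is called Eisenstein if $T_p$ acts by $p+1$ for all primes $p\nmid Nq$. This property was proved by Ribet \cite{R88,R90} when $r=1$, and by Edixhoven \cite{Ed91} when $q\geq 5$. When both conditions hold, Kim and Yoo \cite{KY18} computed the operators $T_p$ for $p\mid Nq$ as well. In this article we remove both conditions, and so determine the Hecke module $\Phi_q(Nq^r)$ in all cases.

The two conditions play different roles. When $r\geq 2$ the reduction is in general not semistable, and the monodromy description of the component group used in \cite{KY18} is not available. When moreover $q\leq 3$, the modular curve can have wild quotient singularities, which are excluded from Edixhoven's construction of a regular model \cite{Ed90}. These singularities do contribute to the answer. For example, let $N$ be a product of $\nu\geq 2$ distinct primes congruent to $1$ modulo $4$. Then $X_0(4N)$ has $2^{\nu-1}$ such points in characteristic $2$. By the theorems below, the $2$-primary part of $\Phi_2(4N)$ is the direct sum of two copies of
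\[
\zmod{2^\nu}\oplus(\zmod 2)^{2^{\nu-1}-2},
\]
with $T_2=1$ on one copy and $T_2=0$ on the other.

Our first result concerns the operators away from $q$.

\begin{thm}\label{thm:Tp}
Let $p\neq q$ be a prime. Then $T_p$ acts on $\Phi_q(Nq^r)$ by $p+1$ if $p\nmid N$, and by $p$ if $p\mid N$.
\end{thm}

As in \cite{R88,Ed91,KY18}, we deduce this from the equality of two degeneracy maps on component groups. The new ingredient is Proposition \ref{prop:key}. It implies that the contribution of a point of the curve to the component group depends only on its reduction on the (singular) coarse moduli scheme and on its rational intersection numbers with the $r+1$ components of the special fiber.

To describe $T_q$ we need some notation. Write $x^+:=\max(x,0)$ and put
\[
Q:=N\prod_{p\mid N}(1+p^{-1}),\qquad n_\pm:=\frac{(q\pm1)Q}{12},\qquad m_a:=\varphi\bigl(q^{\min(a,\,r-a)}\bigr)\quad(0\leq a\leq r),
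\]
where $\varphi$ is Euler's function. Let $R_2:=\Z[\sqrt{-1}]$ and $R_3:=\Z[\frac{1+\sqrt{-3}}2]$. For $\ell\in\{2,3\}$, let $\chi_\ell(q)$ be $1$, $-1$ or $0$ according as $q$ is split, inert or ramified in $R_\ell$. Let $I_\ell$ be the set of ideals $\fa\subset R_\ell$ with $R_\ell/\fa\simeq\zmod N$. It is empty if $N$ is divisible by $\ell^2$ or by a prime inert in $R_\ell$. Otherwise it has $2^\nu$ elements, where $\nu$ is the number of primes $p\geq5$ dividing $N$. Put
\[
t_\ell^\pm:=\Bigl\lceil\frac{1\pm\chi_\ell(q)}2\cdot\#I_\ell\Bigr\rceil\quad\text{for }\ell=2,3,\qquad t_\ell^\pm:=0\quad\text{for primes }\ell\geq5.
\]
Let $d_\pm$ be the numerator of $n_\pm$ if $t_2^\pm\leq1$, and four times this numerator otherwise. We define
\[
\Psi_\pm:=\zmod{d_\pm}\oplus(\zmod2)^{(t_2^\pm-2)^+}\oplus(\zmod3)^{(t_3^\pm-1)^+}.
\]
Finally, let $\cL$ be the free $\Z_q$-module on $\bu_1,\dots,\bu_{r-1}$, with the endomorphism $U$ given by $U\bu_1=0$ and $U\bu_a=(qm_a/m_{a-1})\bu_{a-1}$ for $a\geq2$. Let $\cH\subset\cL$ be spanned by the vectors
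\begin{equation}\label{eq:h}
\bh_a:=q^{|r-2a|}\bu_a+\frac{q-1}{q+1}\sum_{b=1}^{a-1}q^{(r-2a)^++(2b-r)^+}\bigl(q^{2(a-b)}-1\bigr)\bu_b\qquad(0<a<r).
\end{equation}

\begin{thm}\label{thm:Tq}
There is a decomposition $\Phi_q(Nq^r)=\Phi^\inv\oplus\Phi^\nil$ of Hecke modules such that $T_q^2=1$ on $\Phi^\inv$ and $T_q^{r-1}=0$ on $\Phi^\nil$. (Thus $\Phi^\nil=0$ if $r=1$.) It has the following properties.
\begin{enumerate}[\upshape(1)]
\item Pullback identifies the Hecke module $\Phi_q(Nq)$ with $\Phi^\inv$. This group is isomorphic to $\Psi_-$. It is presented by generators $g_y$, indexed by the supersingular points $y$ of $X_0(N)$ in characteristic $q$, and the relations that $\frac12\#\Aut(y)\cdot g_y$ is independent of $y$ and $\sum g_y=0$. We have $T_q(g_y)=g_{\Frob(y)}$.
\item The prime-to-$q$ part of $\Phi^\nil$ is isomorphic, as a $\Z[T_q]$-module, to
\[
\Psi_+[1/q]\otimes\Z[T_q]/(T_q^{r-1}).
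\]
\item Let $r\geq2$ and $t:=t_q^+$. The $q$-primary part of $\Phi^\nil$ is isomorphic to
\[
\begin{cases}
(\cL+\frac12\cH)\big/n_+(\cH\cap2\cL)\ \oplus\ (\zmod2)^{t-2}&\text{if }q=2\text{ and }t\geq2,\\[2pt]
\cL\big/(\cL\cap n_+\cH)\ \oplus\ (\zmod q)^{(t-1)^+}&\text{otherwise},
\end{cases}
\]
where $T_q$ acts by $U$ on the first summand and by $0$ on the second.
\item The Frobenius element at $q$ acts as $T_q$ on $\Phi^\inv$ and trivially on $\Phi^\nil$.
\end{enumerate}
\end{thm}

In (1) only the action of $\Frob$ on points with extra automorphisms matters, and this is given in Lemma \ref{lem:extra}. By (4), the Tamagawa number of $J_0(Nq^r)$ at $q$ is $\#\Phi^\nil$ times that of $J_0(Nq)$. We also obtain a decomposition into cyclic groups.

\begin{cor}\label{cor:group}
For $k\in\Z$, put $\epsilon(k):=|k|$ if $q\mid k$, and $\epsilon(k):=|k+1|$ otherwise. If $r\geq2$, then
\[
\Phi_q(Nq^r)\simeq\Psi_-\oplus\Psi_+\oplus\bigoplus_k\Bigl(\Psi_+[1/q]\oplus\Z_q/n_+q^{\epsilon(k)}\Z_q\Bigr),
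\]
where $k$ runs over the $r-2$ integers with $|k|<r$, $k\equiv r\pmod2$ and $k\neq0,-1$.
\end{cor}

For $r=1$ the presentation in Theorem \ref{thm:Tq}(1) is the classical one (see \cite{R90}). For $r=1$ and $q\geq5$ the structure of the group is due to Mazur--Rapoport \cite{MR77} and Edixhoven \cite{Ed91}, and the action of $T_q$ is the subject of \cite[Theorem 1.2]{KY18}. For $N=1$ and $q\geq5$, the group $\Phi_q(q^r)$ was studied by Edixhoven \cite{Ed91} ($r=2$), Lorenzini \cite{Lo95} and Ling \cite{Li97}; the last paper also considers degeneracy maps. We claim no novelty for the abstract group in these cases.\footnote{For $q\geq5$, intersection matrices of regular models are written out in \cite{BMC,DM}, and generalized Jacobians are treated in \cite{JRS}. We do not use these results.}

\section{Supersingular points of $X_0(Nq^r)$}\label{sec:ss}
Let $\bfF$ be an algebraic closure of $\mathbb F_q$, let $W$ be its ring of Witt vectors, and let $K:=W[1/q]$. For a non-cuspidal point $y=(E,C)$ of $X_0(N)(\bfF)$, put
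\[
G_y:=\Aut(y)/\{\pm1\}\qa e(y):=\#G_y.
\]
Let $\Sigma(N)$ be the set of supersingular points. The Frobenius map satisfies $\Frob^2=1$ on $\Sigma(N)$, and the mass formula \cite[\S12.4]{KM85} reads
\begin{equation}\label{eq:mass}
\sum_{y\in\Sigma(N)}\frac1{e(y)}=n_-.
\end{equation}
We begin with the points with extra automorphisms, using the method of \cite{R88} and \cite[\S2]{KY18}. Recall that if $q=2$ (resp. $q=3$), there is only one supersingular curve $E$. It has $\Aut(E)/\{\pm1\}\simeq A_4$ (resp. $S_3$), and no other curve has extra automorphisms.

\begin{lem}\label{lem:extra}
Suppose that $q\geq5$ or $N>1$. Then $e(y)\leq3$ for all $y$. For $\ell\in\{2,3\}$, the points with $e(y)=\ell$ are as follows.
\begin{enumerate}[\upshape(1)]
\item If $\chi_\ell(q)=1$, they are ordinary, are indexed by $I_\ell$, and are fixed by $\Frob$.
\item If $\chi_\ell(q)=-1$, they are supersingular, are indexed by $I_\ell$, and $\Frob$ acts by $\fa\mapsto\ov\fa$.
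\item If $q=\ell$, they are supersingular, are indexed by the pairs $\{\fa,\ov\fa\}\subset I_\ell$, and are fixed by $\Frob$. Here $\fa\neq\ov\fa$.
\end{enumerate}
\end{lem}
\begin{proof}
If $G_y$ is not cyclic, then $q\leq3$ and the commutator subgroup of $\Aut(y)$ contains an element $\tau$ of order $q$. This element acts trivially on the cyclic group $C$. As the degree of $\tau-1$ is a power of $q$, we get $N=1$. So $G_y$ is cyclic, of order at most $3$.

There is a unique curve $E$ with an automorphism $\sigma$ of order $2\ell$, and it is ordinary exactly when $\chi_\ell(q)=1$. Identify $\Z[\sigma]$ with $R_\ell$. Since $E[N]$ is free of rank one over $R_\ell/NR_\ell$, the $\sigma$-stable cyclic subgroups of order $N$ are the $E[\fa]$ with $\fa\in I_\ell$. All subgroups of order $\ell$ in $\Aut(E)/\{\pm1\}$ are conjugate. Hence the points with $e(y)=\ell$ correspond to the orbits in $I_\ell$ of the normalizer of $\langle\sigma\rangle$. This normalizer acts on $R_\ell$ trivially if $q\neq\ell$, and through complex conjugation if $q=\ell$. In the latter case $\fa\neq\ov\fa$, because $N>1$ is a product of split primes when $I_\ell\neq\emptyset$.

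If $\chi_\ell(q)\neq-1$, the kernel of the Frobenius isogeny is $E[\varpi]$ for some $\varpi\in R_\ell$ of norm $q$. As $\varpi(E[\fa])=E[\fa]$, we get $\Frob(y)=y$. If $\chi_\ell(q)=-1$ and $\sigma$ acts on the Lie algebra of $E$ by $\zeta$, then $\sigma^{(q)}$ acts on that of $E^{(q)}$ by $\zeta^q=\zeta^{-1}\neq\zeta$. Hence $(E^{(q)},\sigma^{(q)})\simeq(E,\sigma^{-1})$, which gives (2).
\end{proof}

Consequently, for all $q$, $N$ and all primes $\ell$, there are exactly $t_\ell^-$ supersingular points with $\ell\mid e(y)$. For $\ell\neq q$ there are exactly $t_\ell^+$ ordinary points with $\ell\mid e(y)$, while $t_q^+=t_q^-$.

For a prime $p$ and a level $M$, the degeneracy maps $\alpha_p,\beta_p:X_0(Mp)\to X_0(M)$ are given by
\[
\alpha_p(E,C):=(E,C[M])\qa\beta_p(E,C):=(E/C[p],C/C[p]).
\]

\begin{lem}\label{lem:ab}
Let $p\neq q$, and let $y\in X_0(Np)(\bfF)$ satisfy $e(y)>1$. Then $\alpha_p(y)=\beta_p(y)$.
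\end{lem}
\begin{proof}
As above, $y=(E,E[\fa])$ for an ideal $\fa$ of one of the principal ideal domains $R_2$, $R_3$. The subgroup of order $p$ in $E[\fa]$ is $E[\varpi]$ for some $\varpi\mid\fa$ of norm $p$, and the subgroup of order $N$ is $E[\varpi^{-1}\fa]$. So $\varpi$ induces an isomorphism from $\beta_p(y)$ to $\alpha_p(y)$.
\end{proof}

From now on, $X$ denotes the compactified coarse moduli scheme $X_0(Nq^r)$ over $W$. It is normal, projective and flat, and the degeneracy maps extend to finite morphisms between these models. We use the following facts from \cite[Theorems 6.6.1 and 13.4.7]{KM85} and \cite[\S\S1.1--1.2]{Ed90}; for the cusps see also \cite[Theorem 6.7]{Ce17}.
\begin{enumerate}[(M1)]
\item The special fiber is $\sum_{a=0}^rm_aZ_a$, where each prime divisor $Z_a$ maps bijectively to $X_0(N)_\bfF$. Write $(y,a)$ for the point of $Z_a$ above $y$. These $r+1$ points coincide if $y$ is supersingular, in which case we also call them $y$; otherwise they are distinct. A point $(E,C)\in X(\ov K)$ with ordinary reduction specializes to $Z_a$, where $q^a$ is the order of the intersection of $C$ with the formal group.
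\item The scheme $X$ is regular at the cusps. At a non-cuspidal point $x=(y,a)$, its completed local ring is $A^{G_y}$, where $A$ is the deformation ring of the cyclic $q^r$-isogeny $E\to E'$ attached to $x$. The ring $A$ is regular, and is topologically generated by the deformation rings $W[[\xi]]$ of $E$ and $W[[\eta]]$ of $E'$. The group $G_y$ acts on these two rings, faithfully modulo $q$. For suitable $\xi$ and $\eta$, the branch of $\operatorname{Spec}A$ above each $Z_b$ through $x$ is the regular curve in characteristic $q$ given by
\[
\xi=\eta^{q^{r-2b}}\ \text{ if }2b\leq r,\qquad\eta=\xi^{q^{2b-r}}\ \text{ if }2b\geq r.
\]
\end{enumerate}

By (M2), every Weil divisor on $X$ has a nonzero Cartier multiple. So we have rational local intersection numbers $(D\cdot D')_x$ for divisors without common components, and global ones $(D\cdot Z_a)$ for all $D$. They satisfy the projection formula. We identify divisors on $X_K$ with horizontal divisors on $X$. Since $W$ is complete, a horizontal prime divisor passes through exactly one closed point.

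The group $G_y$ acts faithfully on each branch in (M2), so the pullback of $Z_b$ to $A$ is that branch with multiplicity one. Hence for $y\in\Sigma(N)$ and $a<b$,
\begin{equation}\label{eq:zab}
(Z_a\cdot Z_b)_y=\frac{z_{ab}}{e(y)},\qquad\text{where }z_{ab}=z_{ba}:=q^{(2a-r)^++(r-2b)^+}.
\end{equation}
We define $z_{aa}$ by the condition $\sum_bm_bz_{ab}=0$. This gives
\begin{equation}\label{eq:zaa}
z_{00}=z_{rr}=-q^{r-1}\qa z_{aa}=-\frac{2q^{|r-2a|}}{q-1}\quad(0<a<r).
\end{equation}
Let $\Lambda$ be the free abelian group on $\bu_0,\dots,\bu_r$, let $V:=\Lambda\otimes\Q$, and put
\[
\bz_a:=\sum_bz_{ab}\bu_b\qa\bv(D):=\sum_b(D\cdot Z_b)\bu_b.
\]
By (\ref{eq:mass}) we have $\bv(Z_a)=n_-\bz_a$.

Fix a resolution $\wt X\to X$ which is an isomorphism over the regular locus \cite{Lip78}, and write $\wt D$ for the strict transform of $D$. For a closed point $x$, let $\cE_x$ be the free abelian group on the exceptional curves above $x$. Its intersection form is negative definite, and minus the inverse form induces a perfect $\Q/\Z$-valued pairing $\langle\ ,\ \rangle$ on the finite group
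\[
\Delta_x:=\Hom(\cE_x,\Z)/\cE_x.
\]
A divisor $D$ has a class $[D]_x\in\Delta_x$, given by intersecting with $\wt D$; it is zero if $D$ is Cartier at $x$. The pullback of $D$ to $\wt X$ is the sum of $\wt D$ and the rational combination of exceptional curves that makes it orthogonal to all of them (cf. \cite{Mu61}). Therefore
\begin{equation}\label{eq:link}
(D\cdot D')_x\equiv\langle[D]_x,[D']_x\rangle\pmod\Z.
\end{equation}
Through a general point of any component of $\wt X_\bfF$ there is a horizontal prime divisor which meets that component transversally and meets no other. So $\Delta_x$ is generated by the classes of horizontal prime divisors, even if finitely many of these are excluded.

The next proposition is the main step. For $q\leq3$ it was suggested by the analogous singularities of quotients of products of curves, studied by Lorenzini \cite{Lo18}; the proof is independent of that work.

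\begin{prop}\label{prop:key}
If $x$ is supersingular, then $\Delta_x$ is generated by $[Z_0]_x$ and $[Z_r]_x$. If $x=(y,a)$ is ordinary, then $\Delta_x$ is generated by $[Z_a]_x$.
\end{prop}
\begin{proof}
If $r=1$ and $x=y$ is supersingular, the completed local ring is $W[[u,v]]/(uv-q^{e(y)})$ by \cite[VI.6.9]{DR73}. Then $\Delta_x$ has order $e(y)$, and $\langle[Z_0]_x,[Z_1]_x\rangle=1/e(y)$, which proves the claim. So we assume that $r\geq2$ if $x$ is supersingular.

Let $D$ be a horizontal divisor whose intersection numbers at $x$ with the components named in the proposition are integers. As the pairing is perfect, it suffices to show that $(D\cdot D')_x\in\Z$ for every horizontal prime divisor $D'$ through $x$ not occurring in $D$.

Let $G:=G_y$, and let $\m$ be the maximal ideal of $A$. The pullback of $D$ to $A$ is the divisor of some $f$ in the fraction field of $A$. We put
\[
c_g:=g(f)/f\in A^\times\qquad(g\in G).
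\]
Let $P$ be either $D'$ or one of the $Z_b$ through $x$. Choose a prime $\fp$ of $A$ above $P$, and let $\kappa$ be the fraction field of $A/\fp$, with normalized valuation $\ord$. Let $H\subset G$ be the stabilizer of $\fp$, and $\ov H$ its image in $\Aut(\kappa)$. Then $\kappa$ is a totally ramified Galois extension, with group $\ov H$, of the corresponding field for $P$. Since $\prod_gg(f)$ is a local equation of $\#G\cdot D$, we have
\begin{equation}\label{eq:ordf}
(D\cdot P)_x=\ord(f)/\#\ov H.
\end{equation}

\emph{Step 1: normalizing $f$.} Let $P$ be one of the named components. Then $\ov H=G$, and $\#G$ divides $\ord(f)$. So the image of $f$ in $\kappa$ is the product of a $G$-invariant element and a unit of $A/\fp$ with residue $1$. In particular $c_g\equiv1\pmod\m$.

Suppose that $x$ is supersingular. Then $q\in\m^3$, because $\sum m_a\geq3$, and so $\m=(\xi,\eta)$. The branches above $Z_0$ and $Z_r$ are cut out by
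\[
u:=\xi-\eta^{q^r}\qa v:=\eta-\xi^{q^r},
\]
which also generate $\m$. As $A/(uv)=A/(u)\times_\bfF A/(v)$, the two units found above lift simultaneously to a unit of $A$. Dividing $f$ by it, we may assume that
\begin{equation}\label{eq:cg}
c_g\equiv1\pmod{uv}\qquad\text{for all }g\in G.
\end{equation}

\emph{Step 2: the tame part.} From now on $P=D'$, and we must show that $\#\ov H$ divides $\ord(f)$. Let $\varpi$ be a uniformizer of $\kappa$, and let $\theta(g)\in\bfF^\times$ be the residue of $g(\varpi)/\varpi$. The order of the character $\theta$ is the prime-to-$q$ part of $\#\ov H$. The residue of $c_g$ is $\theta(g)^{\ord(f)}$, and it equals $1$ by Step 1. So the prime-to-$q$ part of $\#\ov H$ divides $\ord(f)$. This finishes the proof unless $q\mid\#\ov H$, which we now assume. In particular $q\leq3$ and $x$ is supersingular.

\emph{Step 3: one factor of $q$.} For $q=2$ (resp. $q=3$), the ring $\bfF[[\xi]]$ is a completed local ring of a component of the modular curve of full level $3$ (resp. $2$), and $G$ acts through automorphisms of this component. The component is a projective line, and an automorphism of order $q$ of $\mathbb P^1_\bfF$ fixing $0$ has the form $z\mapsto z/(1-\lambda z)$ with $\lambda\neq0$. The same applies to $\eta$. As $q\in\m^3$ and $q^r\geq4$, every $g\in G$ of order $q$ therefore satisfies
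\begin{equation}\label{eq:weak}
g(u)\equiv u+\lambda_gu^2\qa g(v)\equiv v+\mu_gv^2\pmod{\m^3},\qquad\text{with }\lambda_g,\mu_g\in\bfF^\times.
\end{equation}

Let $g\in H$ have order $q$, and put $m:=\min(\ord(u),\ord(v))$. By (\ref{eq:weak}), one of $g(u)/u-1$ and $g(v)/v-1$ has valuation exactly $m$. So $g$ acts nontrivially on $\kappa$. Write $g(\varpi)/\varpi=1+w$ and $i(g):=\ord(w)\geq1$. Expanding in powers of $\varpi$ gives
\begin{equation}\label{eq:break}
g(z)/z\equiv1+\ord(z)\,w\pmod{\varpi^{i(g)+1}}\qquad\text{for all }z\in\kappa^\times.
\end{equation}
Taking $z=u$ or $z=v$, we get $i(g)\leq m$. On the other hand, $\ord(c_g-1)\geq2m>i(g)$ by (\ref{eq:cg}). Taking $z=f$ in (\ref{eq:break}), we conclude that $q\mid\ord(f)$.

\emph{Step 4: the group $A_4$.} The only remaining case is that $q=2$, $G=A_4$, and $H$ contains the Klein group $V_4$. We must show that $4\mid\ord(f)$. We first claim that, after multiplying $f$ by a unit,
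\begin{equation}\label{eq:m4}
c_g\equiv1\pmod{\m^4}\qquad\text{for all }g\in V_4.
\end{equation}
Let $\tau\in G$ have order $3$. Multiply $f$ by $(1+c_\tau+c_{\tau^2})/3$. This preserves (\ref{eq:cg}) and makes $f$ invariant under $\tau$, so that $c_{\tau g\tau^{-1}}=\tau(c_g)$.

Let $1\neq g\in V_4$. By (\ref{eq:weak}), $g$ acts trivially on the graded ring $\bfF[u,v]$ of $A$, and $g-1$ induces the derivation
\[
\partial_g:=\lambda_gu^2\frac{\partial}{\partial u}+\mu_gv^2\frac{\partial}{\partial v}.
\]
Suppose that $c_g-1\in\m^j$ for all such $g$, where $j\geq2$, and let $b_g$ be its class in $\m^j/\m^{j+1}$. The cocycle relation shows that the three $b_g$ have sum zero. Since $2\in\m^2$, the relation $c_g\cdot g(c_g)=1$, read modulo $\m^{j+2}$, gives $\partial_gb_g=0$. By (\ref{eq:cg}), $b_g$ is divisible by $uv$.

For $j=2$ this forces $b_g=0$, because $\partial_g(uv)=uv(\lambda_gu+\mu_gv)\neq0$. So we may take $j=3$. Since $\partial_g(u^2v)=\mu_gu^2v^2$ and $\partial_g(uv^2)=\lambda_gu^2v^2$, we get $b_g=h_g\,\partial_g(uv)$ for some $h_g\in\bfF$. Now $\tau$ permutes the three $b_g$ cyclically. In the graded ring it multiplies each of $u$ and $v$ by a primitive cube root of unity, as it acts faithfully on both branches. If these two roots are equal, then $\tau$ acts trivially in degree $3$; so the three $b_g$ are equal, and hence zero. If they are different, then $\tau$ fixes $uv$ in the graded ring; so $h_g=h$ is independent of $g$, and we divide $f$ by $1+\wt huv$, where $\wt h\in W$ lifts $h$. In both cases we obtain (\ref{eq:m4}).

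By Step 3, $V_4$ acts faithfully on $\kappa$, and the different of $\kappa/\kappa^{V_4}$ has exponent
\[
d=\sum_{1\neq g\in V_4}(i(g)+1)\leq3m+3.
\]
The trace maps the fractional ideal $(\varpi^{3-d})$ onto the valuation ring of $\kappa^{V_4}$ (see \cite[III \S3 and IV \S1]{Se79} for these two facts). So there is a $z\in\kappa$ with $\Tr(z)=1$ and $\ord(z)\geq-3m$. Then
\[
\Tr(zf)=f\cdot\Bigl(1+\sum_{g\in V_4}g(z)(c_g-1)\Bigr),
\]
and the second factor is a unit, because $\ord(c_g-1)\geq4m$. Hence $\ord(f)=\ord(\Tr(zf))$ is divisible by $4$.
\end{proof}

By Proposition \ref{prop:key} and the perfectness of the pairing, the map
\[
\Delta_x\longrightarrow V/\Lambda,\qquad\delta\longmapsto\sum_b\langle\delta,[Z_b]_x\rangle\bu_b
\]
is injective for every closed point $x$. We use it to identify $\Delta_x$ with $L_x/\Lambda$, for a lattice $L_x\subset V$ containing $\Lambda$.

\begin{cor}\label{cor:L}
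\begin{enumerate}[\upshape(1)]
\item Let $y\in\Sigma(N)$. Then $[Z_a]_y=\bz_a/e(y)$ for $a=0,r$, and for all $a$ if $q\leq3$. The lattice $L_y$ is generated by $\Lambda$, $\bz_0/e(y)$ and $\bz_r/e(y)$.
\item Let $x=(y,a)$ be ordinary with $0<a<r$. Then $[Z_a]_x=\bu_a/e(y)$, and $L_x$ is generated by $\Lambda$ and $\bu_a/e(y)$.
\item At all other points $L_x=\Lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By (\ref{eq:zab}) and (\ref{eq:link}), only the $a$-th coordinate of $[Z_a]_y$ is in question. For $a=0,r$ it is determined by the relation $\sum m_b[Z_b]_y=0$, since $m_a=1$. Let $q\leq3$, and let $y_0$ be the supersingular point of $X_0(q^r)$, which is regular at all other points. On $X_0(q^r)$, choose a divisor $D$ linearly equivalent to $Z_a$ and not containing $Z_a$. Then
\[
(D\cdot Z_a)_{y_0}\equiv(Z_a\cdot Z_a)=z_{aa}/e(y_0)\pmod\Z.
\]
The points $y$ and $y_0$ have the same ring $A$. So pulling back to $X$ multiplies this local intersection number by the integer $e(y_0)/e(y)$, which gives the claim.

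(2) We may assume that $e:=e(y)>1$. Then $q\geq5$ and $q\equiv1\pmod e$. As $m_a\geq2$, the elements $\xi$ and $\eta$ form a basis of $\m/\m^2$. They are eigenvectors for $G_y$, and the equation of the branch shows that the two characters are equal. Choose generators $f,f'$ of $\m$ which are eigenvectors for $G_y$, with $f$ defining the branch. Then $f'/f$ is invariant, and its divisor on $\operatorname{Spec}A^{G_y}$ is $D-Z_a$ for some $D$ with $(D\cdot Z_a)_x=1/e$.

(3) The cusps are regular points. At an ordinary point of $Z_0$ or $Z_r$, that component is the divisor of $q$, so its class is zero.
\end{proof}

\section{The action of $T_p$ on the component group}\label{sec:Tp}
We first give a presentation of the component group which does not involve the resolution. Let
\[
\Gamma:=\Bigl\{(\bv,(\delta_x))\in V\times\bigoplus_xL_x/\Lambda\ :\ \bv\equiv\sum_x\delta_x\pmod\Lambda\Bigr\}.
\]
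For $\bv\in L_x$, let $\{\bv\}_x\in\Gamma$ be the element with first entry $\bv$, with $\delta_x=\bv\bmod\Lambda$, and with all other entries zero. If $\bv\in\Lambda$, this does not depend on $x$, and we simply write $\bv$. The maps $\{\ \}_x$ exhibit $\Gamma$ as the \emph{amalgamated sum} of the lattices $L_x$ over $\Lambda$, that is, as their pushout in abelian groups. For a divisor $D$ on $X$ we put
\[
\gamma(D):=\bigl(\bv(D),([D]_x)_x\bigr).
\]

\begin{prop}\label{prop:pres}
The map $\gamma$ takes values in $\Gamma$, and it maps the horizontal divisors onto $\Gamma$. If $D$ is a horizontal prime divisor through $x$, then
\begin{equation}\label{eq:gammaD}
\gamma(D)=\{\bv(D)\}_x.
\end{equation}
There is an isomorphism
\[
\Phi_q(Nq^r)\simeq\Gamma\big/\langle\bu_0,\gamma(Z_0),\dots,\gamma(Z_r)\rangle
\]
which sends the component of the class of a divisor $D$ of degree zero on $X_K$ to $\gamma(D)$.
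\end{prop}
\begin{proof}
Let $\cC$ be the free abelian group on the components of $\wt X_\bfF$. The intersection form maps $\cC$ to $\Hom(\cC,\Z)$. Call the value of $\psi\in\Hom(\cC,\Z)$ on the whole fiber its degree. By Raynaud's theorem (\cite[8.1.2]{Ra70}, \cite[\S9.6]{BLR90}), $\Phi_q(Nq^r)$ is the degree zero part of $\Hom(\cC,\Z)/\cC$, and the class of a degree zero divisor $D$ specializes to the functional $(\wt D\cdot-)$.

Let $Z_a^*\in\cC\otimes\Q$ be the pullback of $Z_a$, and consider the map
\[
\psi\longmapsto\Bigl(\sum_a\psi(Z_a^*)\bu_a,\ (\psi|_{\cE_x})_x\Bigr).
\]
It takes values in $\Gamma$, because $\psi(Z_a^*)\equiv\sum_x\langle\psi|_{\cE_x},[Z_a]_x\rangle$ modulo $\Z$. It kills the image of $\bigoplus\cE_x$. Both $\Hom(\cC,\Z)/\bigoplus\cE_x$ and $\Gamma$ are extensions of $\bigoplus\Delta_x$ by $\Lambda$, and the map induces the identity on both ends. So it is an isomorphism between these two groups. It sends $(\wt D\cdot-)$ to $\gamma(D)$ for every divisor $D$. The transversal divisors of Section \ref{sec:ss} give a basis of $\Hom(\cC,\Z)$, which proves the surjectivity. Formula (\ref{eq:gammaD}) follows, since $D$ has trivial class at all points other than $x$.

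On $\Gamma$ the degree is the linear form $\bu_a\mapsto m_a$ in the first entry. As $m_0=1$, the group $\Gamma$ is the direct sum of $\Z\bu_0$ and its degree zero part. This gives the last assertion.
\end{proof}

For any prime $p$, the Hecke operator on $J_0(Nq^r)$ is induced by the operator $T_p:=\beta_{p,*}\circ\alpha_p^*$ on divisors, where $\alpha_p,\beta_p:X_0(Npq^r)\to X_0(Nq^r)$ are the degeneracy maps.

\begin{lem}\label{lem:push}
Let $p\neq q$. Then $\gamma(\alpha_{p,*}D)=\gamma(\beta_{p,*}D)$ for every horizontal divisor $D$ on $X_0(Npq^r)$.
\end{lem}
\begin{proof}
We may assume that $D$ is prime, and that it passes through $(y,a)$. Under either degeneracy map, the inverse image of $Z_b$ is the component with the same index. Both components have multiplicity $m_b$ in their fibers, so the pullback of $Z_b$ is that component with coefficient one. By the projection formula,
\[
\bv(\alpha_{p,*}D)=\bv(D)=\bv(\beta_{p,*}D).
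\]
By (\ref{eq:gammaD}), we have to compare $\{\bv(D)\}_x$ for $x=(\alpha_p(y),a)$ and for $x=(\beta_p(y),a)$. If $y$ is a cusp or $e(y)=1$, then $X_0(Npq^r)$ is regular at $(y,a)$. So $\bv(D)\in\Lambda$, and the point $x$ does not matter. If $e(y)>1$, the two points are equal by Lemma \ref{lem:ab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tp}]
For every horizontal divisor $D$ on $X$, Lemma \ref{lem:push} gives
\[
\gamma(T_pD)=\gamma(\alpha_{p,*}\alpha_p^*D)=\deg(\alpha_p)\,\gamma(D).
\]
The degree is $p+1$ if $p\nmid N$ and $p$ if $p\mid N$. We conclude by Proposition \ref{prop:pres}.
\end{proof}

\section{The action of $T_q$ on the component group}\label{sec:Tq}
In this section we prove Theorem \ref{thm:Tq}, which is the union of Propositions \ref{prop:r1}, \ref{prop:split}, \ref{prop:nil}, \ref{prop:away} and \ref{prop:at}. Corollary \ref{cor:group} is proved at the end.

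Define an endomorphism $U$ of $V$ by
\[
U\bu_0:=q\bu_0,\qquad U\bu_a:=\frac{qm_a}{m_{a-1}}\bu_{a-1}\quad(0<a<r),\qquad U\bu_r:=\bu_r+\frac{q-1}{m_{r-1}}\bu_{r-1}.
\]
It preserves $\Lambda$. From $\bz_0=-q^{r-1}\bu_0+\sum_{b\geq1}\varphi(q^{r-b})\bu_b/m_b$ we see that $U\bz_0=\bz_0$. For a closed point $x$ of $X$, put $x':=\Frob(y)$ if $x=y$ is supersingular, $x':=(\Frob(y),a-1)$ if $x=(y,a)$ is ordinary with $a\geq1$, and $x':=x$ otherwise.

\begin{prop}\label{prop:T}
There is an endomorphism $T$ of $\Gamma$ such that $T\{\bv\}_x=\{U\bv\}_{x'}$ for all $x$ and all $\bv\in L_x$. It preserves $\Z\bu_0$ and the span of the $\gamma(Z_a)$, and it induces $T_q$ on $\Phi_q(Nq^r)$.
\end{prop}
\begin{proof}
For a horizontal divisor $D$ we have $(T_qD\cdot Z_b)=(D\cdot\alpha_{q,*}\beta_q^*Z_b)$, and $\alpha_{q,*}\beta_q^*Z_b$ is a combination of the $Z_a$. So $\bv(T_qD)$ is a linear function of $\bv(D)$. We determine this function using ordinary points.

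The correspondence $T_q$ sends $(E,C)\in X(\ov K)$ to the sum of the $q$ points $(E/C[q],C'/C[q])$, where $C'\supset C$ is cyclic of order $Nq^{r+1}$. Suppose that $(E,C)$ reduces to an ordinary point $(y,a)$. If $a=0$, all $q$ points reduce to $Z_0$. If $a\geq1$, then $C[q]$ reduces to the kernel of Frobenius. For $0<a<r$, each $C'$ has the same intersection with the formal group as $C$, so all $q$ points reduce to $(\Frob(y),a-1)$. For $a=r$, exactly one $C'$ has its $q$-primary part inside the formal group; so one point reduces to $(\Frob(y),r)$ and the others reduce to $(\Frob(y),r-1)$. A prime divisor $D$ through an ordinary point of $Z_a$ has $\bv(D)=\deg(D)\bu_a/m_a$. Hence the linear function is $U$.

If $(E,C)$ reduces to a supersingular point $y$, all $q$ points reduce to $\Frob(y)$. Points reducing to cusps are sent to points reducing to cusps. Thus, for any horizontal prime divisor $D$ through $x$, the divisor $T_qD$ passes only through $x'$ and points whose lattice is $\Lambda$. Therefore $\gamma(T_qD)=\{U\bv(D)\}_{x'}$. Since $L_x$ is generated by $\Lambda$ and these $\bv(D)$, we get $UL_x\subset L_{x'}$. So $T$ is well defined on the amalgamated sum, and $T\circ\gamma=\gamma\circ T_q$ on horizontal divisors. The remaining assertions follow from Proposition \ref{prop:pres}, as the span of the $\gamma(Z_a)$ is the kernel of the map from the degree zero part of $\Gamma$ to $\Phi_q(Nq^r)$.
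\end{proof}

For $y\in\Sigma(N)$, put $g_y:=\{\bz_0/e(y)\}_y$. By Proposition \ref{prop:T}, Corollary \ref{cor:L} and (\ref{eq:mass}),
\begin{equation}\label{eq:gy}
T(g_y)=g_{\Frob(y)}\qa\gamma(Z_0)=\sum_{y\in\Sigma(N)}g_y.
\end{equation}
The following lemma will be used in each of the three cases below.

\begin{lem}\label{lem:alg}
Let $\ell$ be a prime, and let $H\subset L$ be $\Z_\ell$-lattices of the same rank. Let $e\geq1$ and $t\geq0$ be integers, let $n\in\Q_\ell^\times$ satisfy $n\equiv t/e\pmod{\Z_\ell}$, and put $L':=L+e^{-1}H$. If $t\geq2$, assume that $e=\ell$ and $L'/L\simeq\zmod\ell$. Let $P$ be the quotient of
\[
\Gamma_t:=\Bigl\{(v,\delta_1,\dots,\delta_t)\in L'\times(L'/L)^t\ :\ v\equiv\sum\delta_i\pmod L\Bigr\}
\]
by the elements $(nh,h/e,\dots,h/e)$ with $h\in H$. Then
\[
P\simeq\begin{cases}
L/(L\cap nH)\oplus(\zmod\ell)^{(t-1)^+}&\text{if }t=0\text{ or }\ell\nmid t,\\
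L'/n(H\cap2L)\oplus(\zmod2)^{t-2}&\text{if }\ell=2\text{ and }t\geq2\text{ is even}.
\end{cases}
\]
A nilpotent endomorphism of $L$ preserving $H$, applied to all entries, acts in the natural way on the first summand and by zero on the second.
\end{lem}
\begin{proof}
The case $t=0$ is clear. Let $t\geq1$, and let $\Theta\simeq(\zmod\ell)^{t-1}$ be the subgroup of $\Gamma_t$ defined by $v=0$. If $\ell\nmid t$, the subgroup defined by $\delta_1=\dots=\delta_t$ is a complement to $\Theta$, is isomorphic to $L'$ via $v$, and contains the relations. So $P\simeq L'/nH\oplus\Theta$, and $L'=L+nH$.

In the second case $n\in\Z_2$. Embed $L'$ in $\Gamma_t$ by $v\mapsto(v,v,0,\dots,0)$, so that $\Gamma_t=L'\oplus\Theta$. Write $\Theta=\langle\theta\rangle\oplus\Theta'$, where $\theta$ is the element with all $\delta_i\neq0$. The relation attached to $h$ is $nh$ if $h\in2L$, and $nh+\theta$ otherwise. As $H\not\subset2L$, we can eliminate $\theta$, and we get $P\simeq L'/n(H\cap2L)\oplus\Theta'$.

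For the last assertion, note that a nilpotent endomorphism is zero on $L'/L$ when this group has order $\ell$. So it kills $\Theta$, and it preserves the complements chosen above.
\end{proof}

The numbers $t_\ell^\pm$ are zero or powers of $2$, so the two cases of the lemma cover all our applications.

\subsection{Case 1: $r=1$}

\begin{prop}\label{prop:r1}
The group $\Phi_q(Nq)$ has the presentation and the action of $T_q$ stated in Theorem \ref{thm:Tq}(1). It is isomorphic to $\Psi_-$, and $T_q^2=1$ on it.
\end{prop}
\begin{proof}
Here $\bz_0=-\bz_1=\bu_1-\bu_0$. So $\Gamma/\Z\bu_0$ is the amalgamated sum of the groups $\Z g_y$ over $\Z\bz_0$, and $\gamma(Z_1)=-\gamma(Z_0)$. The presentation and the action of $T_q$ follow from (\ref{eq:gy}). For each prime $\ell$, the $\ell$-primary part is computed by Lemma \ref{lem:alg} with $L=H=\Z_\ell$, $n=n_-$ and $t=t_\ell^-$, where $e$ is the common value of those $e(y)$ that are divisible by $\ell$ (and $e=1$ if there are none). The result is the $\ell$-primary part of $\Psi_-$.
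\end{proof}

\subsection{Reduction to the nilpotent part}
From now on we assume that $r\geq2$. The next argument is the usual one for lowering the level in Hida theory.

\begin{prop}\label{prop:split}
Pullback maps $\Phi_q(Nq)$ isomorphically onto a Hecke submodule $\Phi^\inv$ of $\Phi_q(Nq^r)$, and $\Phi^\nil:=\ker(T_q^{r-1})$ is a complement to it.
\end{prop}
\begin{proof}
Let $j\geq2$, and consider $\alpha_q,\beta_q:X_0(Nq^j)\to X_0(Nq^{j-1})$. By definition $\beta_{q,*}\alpha_q^*=T_q$ at the lower level. At the upper level we have $\alpha_q^*\beta_{q,*}=T_q$. Indeed, as $j\geq2$, the cyclic groups of order $Nq^j$ containing $C/C[q]$ are exactly the groups $C'/C[q]$ with $C'\supset C$ cyclic of order $Nq^{j+1}$. It follows that $\alpha_q^*$ and $\beta_{q,*}$ commute with $T_q$.

Let $\alpha^*:\Phi_q(Nq)\to\Phi_q(Nq^r)$ and $\beta_*:\Phi_q(Nq^r)\to\Phi_q(Nq)$ be the $(r-1)$-fold composites. Then $\beta_*\alpha^*$ and $\alpha^*\beta_*$ both equal $T_q^{r-1}$, and the former is invertible by Proposition \ref{prop:r1}. So $\alpha^*$ is injective, and $\ker\beta_*=\ker T_q^{r-1}$ is a complement to its image. The other Hecke operators act by the same scalars at both levels, by Theorem \ref{thm:Tp}.
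\end{proof}

Let $\ov\Lambda:=\Lambda/\langle\bu_0,\bz_0\rangle$ and $\ov V:=\ov\Lambda\otimes\Q$. As $z_{0r}=1$, the group $\ov\Lambda$ is free on $\bu_1,\dots,\bu_{r-1}$. Thus $\ov\Lambda\otimes\Z_q=\cL$, and $U$ induces the nilpotent endomorphism of Section \ref{sec:intro}. Let $\ov L_x$ and $\ov\bz_a$ be the images of $L_x$ and $\bz_a$ in $\ov V$. The $b$-th coordinate of $\ov\bz_a$ is $z_{ab}-z_{ar}z_{0b}$. For $0<a<r$, formulas (\ref{eq:zab}) and (\ref{eq:zaa}) show that this coordinate is
\[
0\ \text{ if }b>a,\qquad-\frac{q+1}{q-1}q^{|r-2a|}\ \text{ if }b=a,\qquad q^{(r-2a)^++(2b-r)^+}\bigl(1-q^{2(a-b)}\bigr)\ \text{ if }b<a.
\]
Comparing with (\ref{eq:h}), we get
\begin{equation}\label{eq:zh}
\ov\bz_a=-\frac{q+1}{q-1}\bh_a\qa n_-\ov\bz_a=-n_+\bh_a\qquad(0<a<r).
\end{equation}

\begin{prop}\label{prop:nil}
Let $\ov\Gamma$ be the amalgamated sum of the $\ov L_x$ over $\ov\Lambda$.
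\begin{enumerate}[\upshape(1)]
\item For $y\in\Sigma(N)$, the group $\ov L_y/\ov\Lambda$ is cyclic, and its order is the $q$-part of $e(y)$.
\item We have $\Phi^\nil\simeq\ov\Gamma/\langle\gamma(Z_a):0<a<r\rangle$, with $T_q$ induced by $T$.
\item The Frobenius element acts as $T_q$ on $\Phi^\inv$ and trivially on $\Phi^\nil$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $e(y)=e'e''$, where $e'$ is a power of $q$ and $q\nmid e''$. Then $e''\mid q+1$, by Lemma \ref{lem:extra} and the remark preceding it. Moreover $\bz_r\equiv(-1)^r\bz_0$ modulo $(q+1)\Lambda$. So by Corollary \ref{cor:L}, the cokernel of
\[
\ov\Lambda\longrightarrow L_y/\langle\bu_0,\bz_0/e(y)\rangle
\]
is generated by $\bz_r/e(y)$ and is killed by $e'$. On the other hand, the first coordinate of $\ov\bz_r$ is $1+q^{2r-3}$, which is prime to $q$. Hence $\ov\bz_r/e(y)$ has order at least $e'$ in $\ov V/\ov\Lambda$. This proves (1), and shows that $L_y/\langle\bu_0,\bz_0/e(y)\rangle=\ov L_y$. At the non-supersingular points, Corollary \ref{cor:L} gives directly $L_x/\langle\bu_0,\bz_0\rangle=\ov L_x$. Therefore
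\[
\ov\Gamma=\Gamma/\langle\bu_0,\ g_y:y\in\Sigma(N)\rangle.
\]

By (\ref{eq:gy}), the images of the $g_y$ in $\Phi_q(Nq^r)$ are fixed by $T_q^2$, so they lie in $\Phi^\inv$. Since $U$ is nilpotent on $\ov V$, the operator $T$ is nilpotent on $\ov\Gamma$. Hence the $g_y$ generate $\Phi^\inv$, and $\Phi^\nil$ is isomorphic to the quotient of $\ov\Gamma$ by all the $\gamma(Z_a)$. We may omit $a=0$ by (\ref{eq:gy}), and $a=r$ because $\sum m_a\gamma(Z_a)=0$. This proves (2).

The Frobenius automorphism of $W$ preserves each $Z_a$ and all intersection numbers, and it moves $(y,a)$ to $(\Frob(y),a)$. By (\ref{eq:gammaD}) it therefore sends $\{\bv\}_{(y,a)}$ to $\{\bv\}_{(\Frob(y),a)}$. In particular it agrees with $T$ on the $g_y$. A point with $\ov L_x\neq\ov\Lambda$ is either ordinary with $e(y)>1$, or supersingular with $q\mid e(y)$. Such a point is fixed by $\Frob$, by Lemma \ref{lem:extra} or because it is the only supersingular point. So Frobenius acts trivially on $\ov\Gamma$. As it commutes with $T_q$, it preserves $\Phi^\nil$, and (3) follows.
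\end{proof}

\subsection{Case 2: $r\geq2$, the prime-to-$q$ part}

\begin{prop}\label{prop:away}
We have $\Phi^\nil[1/q]\simeq\Psi_+[1/q]\otimes\Z[T_q]/(T_q^{r-1})$.
\end{prop}
\begin{proof}
Throughout this proof we invert $q$. By Proposition \ref{prop:nil}(1), the supersingular points then contribute nothing to $\ov\Gamma$. Let $Y$ be the set of ordinary points of $X_0(N)(\bfF)$ with $e(y)>1$, and let $\Gamma_+$ be the amalgamated sum over $\Z$ of the groups $e(y)^{-1}\Z$ for $y\in Y$. (If $Y$ is empty, $\Gamma_+=\Z$.) By Corollary \ref{cor:L}(2) we have $\ov\Gamma=\Gamma_+\otimes\ov\Lambda$. Since $\Frob$ fixes $Y$ pointwise, $T=1\otimes U$.

For $y\in Y$ we have $e(y)\mid q-1$, and (\ref{eq:h}) shows that $\bh_a\equiv\bu_a$ modulo $(q-1)\ov\Lambda$. So by (\ref{eq:zh}),
\[
\gamma(Z_a)=\bigl(-n_+\bh_a,(\bu_a/e(y))_{y\in Y}\bigr)=\rho\otimes\bh_a,\qquad\text{where }\rho:=\bigl(-n_+,(1/e(y))_{y\in Y}\bigr).
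\]
Here $\rho$ does belong to $\Gamma_+$: it does not depend on $r$, and it equals $\gamma(Z_1)$ when $r=2$. The $\bh_a$ form a basis of $\ov\Lambda[1/q]$, so
\[
\Phi^\nil[1/q]\simeq(\Gamma_+/\langle\rho\rangle)\otimes\ov\Lambda[1/q].
\]
For $\ell\neq q$, Lemma \ref{lem:alg} with $L=H=\Z_\ell$, $n=-n_+$ and $t=t_\ell^+$ identifies the $\ell$-primary part of $\Gamma_+/\langle\rho\rangle$ with that of $\Psi_+$. Finally, $qm_a/m_{a-1}$ is a power of $q$ for $2\leq a<r$. So $\ov\Lambda[1/q]$ is free on $\bu_{r-1}$ over $\Z[1/q][U]/(U^{r-1})$.
\end{proof}

\subsection{Case 3: $r\geq2$, the $q$-primary part}

\begin{prop}\label{prop:at}
The lattice $\cH$ is stable under $U$, and $\Phi^\nil\otimes\Z_q$ is as stated in Theorem \ref{thm:Tq}(3).
\end{prop}
\begin{proof}
By (\ref{eq:zh}), the $\ov\bz_a$ span $\cH$ over $\Z_q$. As $T$ preserves the span of the $\gamma(Z_a)$, the map $U$ preserves $\cH$.

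Only the $t=t_q^+$ supersingular points with $q\mid e(y)$ contribute to $\ov\Gamma\otimes\Z_q$. Suppose that $t>0$. Then $q\leq3$, and these points are fixed by $\Frob$ and have a common value $e=e(y)$, which equals $q$ if $t\geq2$. By Corollary \ref{cor:L}(1), at each of them we have $\ov L_y\otimes\Z_q=\cL+e^{-1}\cH$, and
\[
\gamma(Z_a)=(n_-\ov\bz_a,\ \ov\bz_a/e,\dots,\ov\bz_a/e).
\]
If $t=0$ the same formula holds with $e=1$. So $\Phi^\nil\otimes\Z_q$ is the group $P$ of Lemma \ref{lem:alg} for $\ell=q$, $L=\cL$, $H=\cH$ and $n=n_-$, and $T_q$ acts by $U$ on all entries. The hypotheses of that lemma hold by (\ref{eq:mass}) and Proposition \ref{prop:nil}(1). Since $n_+/n_-\in\Z_q^\times$, the proposition follows.
\end{proof}

It remains to find the elementary divisors of $\cH$ in $\cL$.

\begin{lem}\label{lem:smith}
We have $\cL/\cH\simeq\bigoplus_{a=1}^{r-1}\zmod{q^{\epsilon(r-2a)}}$.
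\end{lem}
\begin{proof}
The matrix with rows $\bh_a$ is $\diag(q^{(r-2a)^+})\cdot\Omega\cdot\diag(q^{(2b-r)^+})$, where $\Omega=(w_{a-b})$ is lower triangular and
\[
\sum_{j\geq0}w_jS^j=1+\frac{q-1}{q+1}\sum_{j\geq1}(q^{2j}-1)S^j=\frac{(1-qS)^2}{(1-S)(1-q^2S)}.
\]
The inverse of this series is $1-(q-1)^2S/(1-qS)^2$. So for $a>b$, the $(a,b)$ entry of $\Omega^{-1}$ is $-(q-1)^2(a-b)q^{a-b-1}$.

Divide the indices into the two blocks $a\leq r/2$ and $a>r/2$, and let $\Omega_1,\Omega_2$ be the diagonal blocks of $\Omega$. Multiply our matrix by $\diag(1,\Omega_2^{-1})$ on the left and by $\diag(\Omega_1^{-1},1)$ on the right. The diagonal blocks become diagonal, and the lower left block becomes minus that of $\Omega^{-1}$. With $\kappa_a:=|a-r/2|$, the nonzero entries of the new matrix are therefore $q^{2\kappa_a}$ in position $(a,a)$, and
\[
(q-1)^2(a-b)\,q^{\kappa_a+\kappa_b-1}\qquad\text{in position }(a,b),\quad b\leq r/2<a.
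\]

Consider a nonzero $j\times j$ minor, with row set $I$ and column set $J$, and let $s:=\#(I\smallsetminus J)$. Expand along the rows $a\leq r/2$ and the columns $b>r/2$, each of which has a single nonzero entry. We find that the minor equals
\[
\pm(q-1)^{2s}\,q^{\,\sum_{I\cap J}\kappa_a+\sum_{I\cup J}\kappa_a-s}\cdot\det(a-b)_{a\in I\smallsetminus J,\ b\in J\smallsetminus I}.
\]
The matrix $(a-b)$ has rank at most $2$, so $s\leq2$.

Let $\kappa^{(1)}\leq\kappa^{(2)}\leq\cdots$ be the $\kappa_a$ in increasing order. This list is $0,1,1,2,2,\dots$ or $\frac12,\frac12,\frac32,\frac32,\dots$, so $\kappa^{(i+2)}=\kappa^{(i)}+1$. Put $\sigma_j:=2\sum_{i\leq j}\kappa^{(i)}$. The exponent of $q$ displayed above is at least
\[
\sum_{i\leq j-s}\kappa^{(i)}+\sum_{i\leq j+s}\kappa^{(i)}-s=
\begin{cases}
\sigma_j&\text{if }s=0\text{ or }2,\\
\sigma_j+\kappa^{(j+1)}-\kappa^{(j)}-1&\text{if }s=1.
\end{cases}
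\]
The valuation $\sigma_j$ is attained by a principal minor. An exponent smaller than $\sigma_j$ occurs only if $s=1$ and $\kappa^{(j)}=\kappa^{(j+1)}=:\kappa$, and then only if $I\cap J$ and $I\cup J$ consist of the first $j-1$ and the first $j+1$ indices in this order. For that minor the exponent is $\sigma_j-1$, and $a-b=2\kappa$.

Thus the least valuation of a $j\times j$ minor is $\sigma_j-1$ if $\kappa^{(j)}=\kappa^{(j+1)}$ and $q\nmid2\kappa^{(j)}$, and is $\sigma_j$ otherwise. Taking successive differences, we see that the two indices with $r-2a=\pm k$, $k>0$, contribute the exponents $k-1$ and $k+1$ if $q\nmid k$, and $k$ and $k$ if $q\mid k$. If $r$ is even, the index $a=r/2$ contributes $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
By Lemma \ref{lem:smith}, the lattice $\cL$ has a basis $(\mathbf w_k)$, indexed by $k=r-2a$ for $0<a<r$, such that the $q^{\epsilon(k)}\mathbf w_k$ form a basis of $\cH$. Exactly one $k$ has $\epsilon(k)=0$, namely $k=0$ or $k=-1$. For the others $\epsilon(k)\geq1$, and $\epsilon(k)\geq2$ if $q=2$; hence $n_+q^{\epsilon(k)}\in\Z_q$.

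The first summand in Theorem \ref{thm:Tq}(3) decomposes along this basis. Each $k\neq0,-1$ contributes $\Z_q/n_+q^{\epsilon(k)}\Z_q$. The remaining index contributes $\Z_2/4n_+\Z_2$ if $q=2$ and $t\geq2$, and $\Z_q/(\Z_q\cap n_+\Z_q)$ otherwise. Together with the second summand, this last group makes up the $q$-primary part of $\Psi_+$. Parts (1) and (2) of Theorem \ref{thm:Tq} account for the other terms.
\end{proof}

\begin{rem}
As a check, consider the curves $X_0(M)$ of genus one with additive reduction at $q$. Corollary \ref{cor:group} gives the groups below, in agreement with the known Kodaira types.
\[
\begin{array}{c|ccccccc}
(M,q)&(20,2)&(24,2)&(27,3)&(32,2)&(36,2)&(36,3)&(49,7)\\ \hline
\Phi_q(M)&\zmod3&\zmod4&\zmod3&\zmod4&\zmod3&\zmod2&\zmod2\\
\text{type}&\mathrm{IV}^*&\mathrm I_1^*&\mathrm{IV}^*&\mathrm I_3^*&\mathrm{IV}&\mathrm{III}&\mathrm{III}
\end{array}
\]
The levels $20$, $27$ and $32$ involve wild singularities, with groups $\zmod2$, $S_3$ and $A_4$ respectively.
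\end{rem}

\end{document}
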